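\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\check H^1}
\newcommand{\wt}{\widetilde}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{Minimal spaces with cyclic group of nonconstant self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat two related problems.

1) We prove that every minimal homeomorphism of a non-degenerate continuum is a factor of a minimal homeomorphism $S$, with the same entropy, of a continuum whose only nonconstant continuous self-maps are the powers of $S$. For an arbitrary countably infinite group $G$, a minimal $G$-system is a factor of a free minimal action on a continuum with no nonconstant self-maps besides the elements of $G$ if and only if its phase space is connected.

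2) We deduce that the entropy of a functional envelope can take every value in $[0,\infty]$. This disproves a conjecture of Kolyada and Semikina.

\medskip\noindent
\textbf{Keywords:} Slovak space, minimal action, rigid continuum, almost 1-1 extension, functional envelope, topological entropy.
\end{abstract}

\section{Introduction}

A compact metric space $X$ comes with the semigroup $C(X,X)$ of its continuous self-maps and the group $H(X,X)$ of its self-homeomorphisms. Both can be very small. Cook \cite{Co} constructed a continuum whose only nonconstant self-map is the identity, and de Groot and Wille \cite{dGW} realized every countable group as the homeomorphism group of a Peano continuum. It is harder to combine such rigidity with minimal dynamics, which repeats every local feature of the space densely. Downarowicz, Snoha and Tywoniuk \cite{DST} call a space with at least three points a \emph{Slovak space} if $H(X,X)$ consists of the powers of a minimal homeomorphism.

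Their motivation came from \emph{functional envelopes} \cite{AKS}. For a map $T:X\to X$, these are the systems given by $F_T(\varphi)=T\circ\varphi$ on $C(X,X)$ and, when $T$ is invertible, on $H(X,X)$, both with the uniform metric.

The following results and problems form the background of this paper.
\begin{enumerate}
\item[(1)] Slovak spaces exist, and their generators can have any entropy in $[0,\infty]$ \cite[Theorem 5]{DST}. The examples are almost 1-1 extensions of time-$t$ maps of suspension flows over Cantor systems.
\item[(2)] Further examples, among them decomposable ones, come from the work of Boro\'nski, Clark and Oprocha \cite{BCO} and of Boro\'nski, \v Cin\v c and Fory\'s-Krawiec \cite{BCF}. These are also built from suspensions. Like those in (1) they contain arcs, so they have uncountably many nonconstant self-maps.
\item[(3)] Akin and Rautio \cite{AR} call a space \emph{Slovakian} if all its homeomorphisms other than the identity are transitive. They note that all examples known to them have the group $\Z$. In \cite{BCF} it is asked which groups are homeomorphism groups of continua admitting a minimal map.
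\item[(4)] Kolyada and Semikina \cite{KS} conjectured that the entropy of $F_T$ on $C(X,X)$ is always $0$ or $\infty$. They proved this for Peano continua and for spaces with continuum many components. In \cite{DST} it is proved for homeomorphisms of zero-dimensional spaces, and the same problem is posed for $H(X,X)$.
\end{enumerate}

We call a free minimal action of a group $G$ on a continuum \emph{strongly Slovak} if every nonconstant continuous self-map of the continuum is an element of $G$. Our results are as follows.
\begin{enumerate}
\item[(a)] Every minimal homeomorphism of a non-degenerate continuum has a strongly Slovak extension with the same entropy, see Theorem~\ref{T:Z}. Thus the rigidity in (1) can be extended from homeomorphisms to all continuous maps, and it can be achieved over any connected minimal system.
\item[(b)] For every countably infinite group $G$, the factors of strongly Slovak $G$-actions are exactly the minimal $G$-systems with connected phase space, see Theorem~\ref{T:G}. In particular, every such group has a strongly Slovak action. Every nontrivial countable torsion-free abelian group is the homeomorphism group of a Slovakian continuum, see Corollary~\ref{C:ab}.
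\item[(c)] For free minimal actions on a large class of continua, including indecomposable continua and manifolds of dimension at least two, the extension can be chosen almost 1-1, see Theorem~\ref{T:main}. On the other hand, no extension of an irrational circle rotation that is 1-1 almost everywhere is Slovak, see Proposition~\ref{P:circle}.
\item[(d)] Both problems in (4) have negative answers, see Corollary~\ref{C:KS} and Example~\ref{E:H}.
\end{enumerate}

We borrow several ideas. Spreading a singularity along an orbit and taking the closure of a graph is the method of \cite{DST}. Distinguishing parts of a continuum by solenoids of different types goes back to Cook \cite{Co}; for another use of his continua in dynamics see \cite{SYZ}. Lemma~\ref{L:slope} is a variant of the no-common-model argument for the spirals of Waraszkiewicz \cite{Wa}. Section~\ref{S:groups} adapts to connected spaces the construction of minimal systems from strongly irreducible subshifts \cite{FT,GTWZ}.

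\section{Preliminaries}

Phase spaces are compact and metric, maps are continuous, and $G$ is a countably infinite group with unit $e$. A \emph{$G$-system} is a space with an action of $G$ by homeomorphisms. It is \emph{minimal} if all orbits are dense, and \emph{free} if no $g\ne e$ has a fixed point. A surjection is \emph{monotone} if its fibers are connected; then preimages of continua are continua. A factor map $\pi:Y\to X$ is \emph{almost 1-1} if the union of its singleton fibers is dense in $Y$. We say that a set \emph{crosses} $Z$ if it meets both $Z$ and the complement of $Z$. We use two standard facts.
\begin{enumerate}
\item[(P1)] If $\pi:Y\to X$ is almost 1-1, every nonempty open subset of $Y$ contains the preimage of a nonempty open subset of $X$. So preimages of dense sets are dense, and preimages of nowhere dense sets are nowhere dense. A subgroup acting minimally on $X$ acts minimally on $Y$.
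\item[(P2)] If $E$ is a nonempty proper subset of a continuum, the closure of each component of $E$ meets the boundary of $E$ \cite[Chapter V]{Na}. In particular, nonempty open subsets of a non-degenerate continuum are uncountable.
\end{enumerate}

Let $\T=\R/\Z$, and let $\HH(K)$ be the group of homotopy classes of maps from a compact metric space $K$ to $\T$. A map is \emph{inessential} if its class is zero, that is, if it lifts to $\R$. The following properties are classical.
\begin{enumerate}
\item[(H1)] $\HH(K)$ is countable and torsion-free.
\item[(H2)] Each class on an inverse limit comes from one of the terms. A map which is inessential on a closed set is inessential on a neighborhood of that set.
\item[(H3)] On a compact connected abelian group, each class contains exactly one character.
\end{enumerate}

\begin{lemma}\label{L:mono}
If $q:K\to L$ is monotone, then $q^*:\HH(L)\to\HH(K)$ is injective, and its image consists of the classes vanishing on every fiber. Consequently, if $n\alpha$ lies in the image for some $n\ge1$, then so does $\alpha$.
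\end{lemma}

\begin{proof}
A real lift of $u\circ q$ is constant on fibers, so it gives a lift of $u$. This proves injectivity. Let $f:K\to\T$ be inessential on each fiber. By (H2) there are a finite open cover $(U_i)$ of $L$ and real lifts $f_i$ of $f$ on $q^{-1}(U_i)$. The differences $f_i-f_j$ are integer-valued, hence constant on fibers. Take a subordinate partition of unity $(\psi_i)$ and put $\beta=\sum_i(\psi_i\circ q)f_i$. Then $f-\beta \bmod 1$ is constant on fibers, so it has the form $u\circ q$. The last assertion follows from (H1).
\end{proof}

For a prime $p$, we call $K$ \emph{$p$-reduced} if no nonzero element of $\HH(K)$ is divisible by all powers of $p$.

\begin{lemma}\label{L:red}
Let $K$ be the inverse limit of monotone maps $K_0\leftarrow K_1\leftarrow\cdots$. If $K_0$ and all fibers of these maps are $p$-reduced, then so is $K$.
\end{lemma}

\begin{proof}
Let $\alpha\in\HH(K)$ be divisible by all powers of $p$. It comes from some $\alpha_i\in\HH(K_i)$. By Lemma~\ref{L:mono} for the monotone map $K\to K_i$, the class $\alpha_i$ is also divisible by all powers of $p$. If $i>0$, it therefore vanishes on the fibers of $K_i\to K_{i-1}$ and comes from $K_{i-1}$. Repeating this we reach $K_0$, so $\alpha=0$.
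\end{proof}

We call $\lambda\in\R$ \emph{exceptional} for a compact metric space $L$ if there are a closed set $A\subset L$, crossed by some subcontinuum of $L$, and maps $u:L\to\T^2$, $t:L\setminus A\to\R$ and $b:L\setminus A\to\R^2$ such that $t(v)\to+\infty$ as $v$ approaches $A$, $b$ is bounded, and
\[
u=t\cdot(1,\lambda)+b \pmod{\Z^2}\qquad\text{on }L\setminus A.
\]

\begin{lemma}\label{L:slope}
Only countably many numbers are exceptional for $L$.
\end{lemma}

\begin{proof}
For each exceptional $\lambda$ fix such data, a continuum $K$ crossing $A$, a point $v\in K\setminus A$, and a neighborhood $O$ of $v$ which misses $A$ and belongs to a fixed countable base. Suppose there are uncountably many exceptional numbers. By (H1), two of them, $\lambda\neq\lambda'$, have the same $O$ and homotopic $u,u'$. In particular $v\notin A\cup A'$. Let $M$ be the component of $v$ in $K\setminus(A\cup A')$. The map $u-u'$ has a lift $L\to\R^2$, which is bounded. As $M$ is connected, $t\cdot(1,\lambda)-t'\cdot(1,\lambda')$ is bounded on $M$. The two vectors are independent, so $t$ and $t'$ are both bounded on $M$. This is impossible, since $\overline M$ meets $A\cup A'$ by (P2).
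\end{proof}

Finally, we need two deeper theorems.
\begin{enumerate}
\item[(L)] A minimal homeomorphism of finite entropy on an infinite space has the \emph{small boundary property}: there is a base of open sets whose boundaries are null for all invariant probability measures. Indeed, finite entropy implies zero mean dimension \cite{LW}, and \cite[Theorem 6.2]{Li} applies.
\item[(B)] Every minimal $G$-system $X$ is disjoint from the shift $\{0,1\}^G$: no proper closed invariant subset of $X\times\{0,1\}^G$ projects onto both factors. This is due to Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}; see \cite{Be} for a short proof.
\end{enumerate}

\section{Strongly Slovak extensions}\label{S:main}

\begin{definition}
A \emph{thread} in a continuum is an increasing sequence of nowhere dense subcontinua with dense union.
\end{definition}

A product $X\times X'$ of non-degenerate continua has the thread
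\begin{equation}\label{e:thread}
C_n=(X\times\{x'_1,\dots,x'_n\})\cup(\{x_0\}\times X'),
\end{equation}
where $(x'_i)$ is dense in $X'$. Closed connected manifolds of dimension at least two have threads as well. So do non-degenerate indecomposable continua, where one exhausts a composant. The circle has none.

We will show that every free minimal action on a continuum with a thread has a strongly Slovak almost 1-1 extension. The extension is the limit of a sequence of steps of the following kind.

For a prime $p$, let $\Gamma$ be the compact dual of the discrete group $\Z[1/p]^2$; it is the square of the $p$-adic solenoid. Denote its characters by $\chi_{(a_1,a_2)}$. By (H3), all countable powers of $\Gamma$ are $p'$-reduced for every prime $p'\neq p$. For an irrational $\lambda$ define $\iota:\R\to\Gamma$ by
\[
\chi_{(a_1,a_2)}(\iota(t))=t(a_1+\lambda a_2)\bmod 1 .
\]
No nontrivial character vanishes on $\iota(\R)$, so $\iota$ maps every half-line onto a dense set.

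\begin{lemma}\label{L:blow}
Let $G$ act freely and minimally on a continuum $V$, and let $Z\subset V$ be nonempty, closed and nowhere dense. There is a map $\theta:V\setminus Z\to\R$, tending to $+\infty$ at $Z$, such that
\[
V'=\{(v,\sigma)\in V\times\Gamma^G:\ \sigma_g=\iota(\theta(gv))\text{ whenever }gv\notin Z\},
\]
with the action $h(v,\sigma)=(hv,(\sigma_{gh})_{g\in G})$, is a free minimal action on a continuum. The projection $V'\to V$ is monotone and almost 1-1.
\end{lemma}

\begin{proof}
For any $\theta$ the set $V'$ is closed and invariant. Its fiber over $v$ is $\Gamma^{\{g:\,gv\in Z\}}$, which is connected, and is a singleton on the residual set $R=V\setminus GZ$. By (P1) it is enough to make the singleton fibers dense.

Let finite sets $G_n$ increase to $G$. For each $n$ and each nonempty $F\subset G_n$, choose finite $1/n$-dense subsets of $\bigcap_{g\in F}g^{-1}Z$ and of $\Gamma^F$. For each pair $(v,\tau)$ taken from these two sets choose $w\in R$ with $d(w,v)<1/n$ and $d(gw,Z)<1/n$ for $g\in F$. Take all these points $w$ from distinct orbits. For $g\in F$, prescribe a value $\theta(gw)\ge 1/d(gw,Z)$ for which $\iota(\theta(gw))$ is within $1/n$ of $\tau_g$. The points $gw$ are distinct and form a closed discrete subset of $V\setminus Z$. By Tietze's theorem the prescribed values extend to a map $\theta\ge1/d(\cdot,Z)$.

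Let $(v,\sigma)\in V'$, let $F_0\subset G$ be finite, and put $F=\{g\in F_0:gv\in Z\}$. There are points $w_n\in R$ with $w_n\to v$ and $\iota(\theta(gw_n))\to\sigma_g$ for $g\in F$. For $g\in F_0\setminus F$ the same convergence holds by continuity. So the singleton fibers are dense.
\end{proof}

\subsection*{The construction}

Let $G$ act freely and minimally on a continuum $X$ with a thread $(C_n)$. We may assume that the $C_n$ are non-degenerate and distinct. Fix a countable base of $X$ and distinct primes $p_0,p_1,\dots$.

We define systems $X=Y_0\leftarrow Y_1\leftarrow\cdots$, where $Y_{k+1}$ is obtained by Lemma~\ref{L:blow} from $Y_k$, a set $Z_k\subset Y_k$, the prime $p_k$ and an irrational $\lambda_k$. The corresponding objects are denoted by $\Gamma_k,\iota_k,\theta_k$. Let $\pi_k:Y_k\to X$ be the projection and put $s_k(v,\sigma)=\sigma_e\in\Gamma_k$. We regard $s_k$ as a function on $Y_{k+1}$ and on all its extensions. The sets $\pi_k(Z_k)$ will be nowhere dense, so all the maps $\pi_k$ will be almost 1-1.

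Suppose $Y_k$ is given. Let $\mathcal L_k$ be the family of closures of finite unions of sets from a countable base of $Y_k$. By Lemma~\ref{L:slope} we can choose $\lambda_k$ which is not exceptional for any $L\in\mathcal L_k$. We also choose a countable invariant set $E_k\subset Y_k$, whose image in $Y_{k-1}$ contains $E_{k-1}$ if $k>0$, such that:
\begin{enumerate}
\item[(E)] for each $m\le k$, the pairs in $E_k\times E_k$ with a common image in $Y_m$ are dense among all pairs in $Y_k\times Y_k$ with a common image in $Y_m$.
\end{enumerate}
The set $Z_k$ is determined by one of the following tasks.
\begin{enumerate}
\item[(T1)] \emph{Given $n$.} Put $Z_k=\pi_k^{-1}(C_n)$.
\item[(T2)] \emph{Given nonempty basic open sets $U,U'\subset X$ with disjoint closures.} Choose a map $\psi:X\to\R$, negative on $\overline U$ and positive on $\overline{U'}$, whose zero set is nowhere dense and misses $\pi_k(E_k)$. (Shift a Urysohn function by a constant; only countably many constants must be avoided.) Put $Q_k=\pi_k^{-1}(\psi^{-1}(0))$ and $\ell(k)=0$.
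\item[(T3)] \emph{Given $j<k$, the closure $N$ of a basic open set with $N\cap\pi_j(Z_j)\neq\emptyset$, a nontrivial character $\chi$ of $\Gamma_j$, and an open arc $J\subset\T$ with rational ends.} Choose $a\in J\setminus\chi s_j(E_k)$. Put $\ell(k)=j+1$ and
\[
Q_k=\{v\in Y_k:\ v\text{ lies over }Z_j,\ \ \pi_k(v)\in N,\ \ \chi s_j(v)=a\}.
\]
\end{enumerate}
In (T2) and (T3), the set $Q_k$ is nonempty, closed, disjoint from $E_k$, and a union of fibers of $Y_k\to Y_{\ell(k)}$. In these cases we put $Z_k=Q_k\cup P_k$, where $P_k$ is a countable set whose set of accumulation points is exactly $Q_k$, and:
\begin{itemize}
\item $\pi_k$ is injective on $P_k$, and $\pi_k(P_k)$ misses $\pi_k(Q_k)\cup\pi_k(E_k)$;
\item in (T2), $\pi_k(P_k)\subset\bigcup_nC_n$, and each $C_n$ contains only finitely many of its points;
\item in (T3), $\pi_k(P_k)$ misses $G\pi_j(Z_j)$.
\end{itemize}
To obtain $P_k$, choose for $i=1,2,\dots$ a finite set within Hausdorff distance $1/i$ of $Q_k$, one point at a time, and in (T2) keep its projection out of $C_i$. At each moment the admissible projections are dense in $X$, by (P2) in (T2) and by Baire's theorem in (T3). Hence the admissible points are dense in $Y_k$ by (P1).

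In every case $\pi_k(Z_k)$ is closed and nowhere dense, so $Z_k$ is nowhere dense too. Only countably many tasks arise. We schedule them so that each is performed infinitely often.

Let $Y$ be the inverse limit, with projections $q_k:Y\to Y_k$ and $\pi=q_0$. It is a continuum on which $G$ acts freely and minimally. The map $\pi$ is monotone, and it is 1-1 over the residual set
\begin{equation}\label{e:R}
X\setminus\bigcup_k G\pi_k(Z_k).
\end{equation}
For $A\subset Y_k$ we write $\wt A=q_k^{-1}(A)$. By (P2), a continuum which crosses $\wt Q_k$ also crosses $\wt Z_k$, because $P_k$ is countable.

\begin{lemma}\label{L:sep}
Let $K\subset Y$ be a continuum with $q_m(K)$ non-degenerate. There is $g\in G$ such that $gK$ crosses $\wt Q_k$ for infinitely many $k$ with $\ell(k)\le m$. For $m=0$ one can take $g=e$.
\end{lemma}

\begin{proof}
If $\pi(K)$ is non-degenerate, use a task (T2) with both $U$ and $U'$ meeting $\pi(K)$. Otherwise there is $j<m$ such that $q_j(K)$ is a point $z$ while $q_{j+1}(K)$ is non-degenerate. Then some coordinate $\sigma_g$ with $gz\in Z_j$ is nonconstant on $q_{j+1}(K)$. So $gK\subset\wt Z_j$, and $\chi s_j(gK)$ contains an arc $J$ for some character $\chi$. Use the task $(j,N,\chi,J)$ with $N\ni\pi_j(gz)$.
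\end{proof}

\subsection*{Self-maps of $Y$}

In the next three lemmas $\varphi:Y\to Y$ is an arbitrary map.

\begin{lemma}\label{L:no}
Let $m\le k$, and let $A\subset Y_m$ be a $p_k$-reduced continuum with $\wt A\cap G\wt Z_k=\emptyset$. Then $\varphi(\wt A)$ does not cross $\wt Z_k$.
\end{lemma}

\begin{proof}
The continuum $\wt A$ is the inverse limit of the preimages of $A$ in $Y_i$, $i\ge m$. The fibers at step $i$ are powers of $\Gamma_i$, and at step $k$ they are points. So $\wt A$ is $p_k$-reduced by Lemma~\ref{L:red}. The map $f=\chi_{(1,0)}s_k\varphi$ equals $p_k^n\chi_{(p_k^{-n},0)}s_k\varphi$ for every $n$. Hence $f|_{\wt A}$ has a real lift, which is bounded.

Suppose that $\varphi(\wt A)$ crosses $\wt Z_k$, and let $M$ be a component of $\wt A\setminus\varphi^{-1}(\wt Z_k)$. The function $\theta_kq_k\varphi$ is another lift of $f$ on $M$, so it is bounded there. But $\overline M$ meets $\varphi^{-1}(\wt Z_k)$ by (P2), a contradiction.
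\end{proof}

\begin{lemma}\label{L:desc}
For every $m$ there is a map $\varphi_m:Y_m\to Y_m$ with $q_m\varphi=\varphi_mq_m$.
\end{lemma}

\begin{proof}
We must show that $q_m\varphi$ is constant on the fibers of $q_m$. First let $z\in Y_m$ be the image of a point of $E_l$, where $l\ge m$, and put $K=q_m^{-1}(z)$. For every $k\ge l$, the point $z$ is then the image of a point of $E_k$. If moreover $\ell(k)\le m$, then $K$ misses $G\wt Q_k$, since $Q_k$ is a union of fibers over $Y_m$ and misses the invariant set $E_k$. It also misses $G\wt P_k$, since $\pi(K)\subset\pi_k(E_k)$. By Lemma~\ref{L:no}, applied to $A=\{z\}$ and the maps $g\varphi$, no set $g\varphi(K)$ crosses $\wt Z_k$. By Lemma~\ref{L:sep}, $q_m\varphi(K)$ is a point.

Now let $y,y'\in Y$ satisfy $q_my=q_my'$. By (E) there are $y_l\to y$ and $y'_l\to y'$ with $q_ly_l,q_ly'_l\in E_l$ and $q_my_l=q_my'_l$. We have just shown that $q_m\varphi(y_l)=q_m\varphi(y'_l)$, and we pass to the limit.
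\end{proof}

Fix $k$ and consider the map
\[
f=(\chi_{(1,0)},\chi_{(0,1)})\circ s_k\circ\varphi_{k+1}:\ Y_{k+1}\to\T^2 .
\]
By (H3), its restriction to the fiber over $z\in Y_k$ is homotopic to a unique map $\sigma\mapsto\sum_gc_g^z(\sigma_g)$. Here the $c^z_g:\Gamma_k\to\T^2$ are continuous homomorphisms, only finitely many are nonzero, and $c_g^z=0$ when $gz\notin Z_k$. Put
\[
D_{k,g}=\{z\in Y_k:c_g^z\ne0\},\qquad D_k=\bigcup_{g\in G}D_{k,g}.
\]

\begin{lemma}\label{L:D}
\begin{enumerate}
\item[(i)] $D_{k,g}$ is relatively clopen in $g^{-1}Z_k$, and it is empty for all but finitely many $g$.
\item[(ii)] If $K\subset Y_k$ is a continuum and $\varphi_k(K)$ crosses $Z_k$, then $K$ meets $D_k$.
\item[(iii)] If $z\in D_{k,g}$, then $\varphi_0(\pi_kz)=g\pi_kz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $z$. The map $f-\sum_gc_g^z(\sigma_g)$ is defined on all of $Y_{k+1}$ and is inessential on the fiber over $z$. By (H2) it is inessential on the fibers over all $z'$ near $z$. For such $z'$ we get $c_g^{z'}=c_g^z$ whenever $gz'\in Z_k$. So $c_g^z$ is locally constant on $g^{-1}Z_k$, and a neighborhood of $z$ meets only finitely many of the sets $D_{k,g}$. Compactness finishes the argument.

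(ii) Suppose not. As $D_k$ is closed, some $L\in\mathcal L_k$ contains $K$ and misses $D_k$. Let $r:Y_{k+1}\to Y_k$ be the projection. By Lemma~\ref{L:mono} we have $u\circ r=f+\beta\bmod\Z^2$ on $r^{-1}(L)$, for some maps $u:L\to\T^2$ and $\beta:r^{-1}(L)\to\R^2$. Put $A=L\cap\varphi_k^{-1}(Z_k)$ and $t=\theta_k\varphi_k$. On the fiber over $v\in L\setminus A$, the map $f$ has the constant value $t(v)\cdot(1,\lambda_k)$. So $\beta$ is constant on this connected fiber, and it defines a bounded map $b$ on $L\setminus A$. Since $K$ crosses $A$, the number $\lambda_k$ is exceptional for $L$, contrary to its choice.

(iii) The tasks (T3) with $j=k$ use countably many pairs $(\chi,a)$, and each set $\chi^{-1}(a)$ is nowhere dense in $\Gamma_k$. Choose $\tau\in\Gamma_k$ outside all these sets, and let
\[
A=\{(z,\sigma)\in Y_{k+1}:\ \sigma_h=\tau\text{ for all }h\ne g\text{ with }hz\in Z_k\}.
\]
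The coordinate $\sigma_g$ identifies $A$ with $\Gamma_k$, and $f|_A$ is homotopic to $c_g^z\neq0$. Hence $s_k\varphi$ is nonconstant on $\wt A$. Since $q_k\varphi(\wt A)=\{\varphi_k(z)\}$, this forces $\varphi_k(z)\in Z_k$.

Suppose that $\varphi_0(\pi_kz)\ne g\pi_kz$. Choose $N$, the closure of a basic open set, containing the first point but not the second. Choose $\chi$ and $J$ with $J\subset\chi s_k\varphi(\wt A)$, and let the task $(k,N,\chi,J)$ be performed at a step $l>k$, with the value $a$. Then $\varphi(\wt A)$ crosses $\wt Q_l$, hence $\wt Z_l$.

On the other hand, $\wt A$ misses $G\wt P_l$, because $\pi_kz\in G\pi_k(Z_k)$. It also misses $G\wt Q_l$. Indeed, let $y\in\wt A$ lie over $(z,\sigma)$ and let $hy\in\wt Q_l$. Then $hz\in Z_k$ and $\chi(\sigma_h)=a$, so $h=g$ by the choice of $\tau$. This gives $g\pi_kz\in N$, which is false. As $A$ is $p_l$-reduced, we have contradicted Lemma~\ref{L:no}.
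\end{proof}

\begin{theorem}\label{T:main}
Every free minimal action of $G$ on a continuum with a thread has a strongly Slovak, monotone, almost 1-1 extension.
\end{theorem}

\begin{proof}
Let $Y$ be as above. We first prove the following for every map $\varphi:Y\to Y$.
\begin{equation}\label{e:claim}
\text{If $\varphi(Y)$ crosses $\wt Q_k$, then $\varphi_0(X)$ contains infinitely many points of $\pi_k(P_k)$.}
\end{equation}
Suppose that the compact set $\varphi_k(D_k)$ misses $Q_k$. Put $\rho(v)=d(\varphi_k(v),Q_k)$ on $Y_k$, and take $\delta$ with $0<\delta<\max\rho$ and $\rho>\delta$ on $D_k$. Let $K$ be a component of $\{\rho\le\delta\}$ containing a zero of $\rho$. By (P2), $\rho$ takes the value $\delta$ on $K$. So $\varphi_k(K)$ crosses $Q_k$, hence $Z_k$, although $K$ misses $D_k$. This contradicts Lemma~\ref{L:D}(ii).

Thus $\varphi_k(z)\in Q_k$ for some $g$ and some $z\in D_{k,g}$. By Lemma~\ref{L:D}(iii), $\pi_k(gz)\in\pi_k(Q_k)$. Hence the point $gz\in Z_k$ is not in $P_k$, and it lies in $Q_k$. The set $gD_{k,g}$ is a neighborhood of $gz$ in $Z_k$, so it contains infinitely many points of $P_k$. By (iii) again, $\pi_k(gD_{k,g})\subset\varphi_0(X)$. This proves \eqref{e:claim}.

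Now let $\varphi$ be nonconstant. By Lemma~\ref{L:sep} and \eqref{e:claim}, applied to a suitable $g\varphi$, the map $\varphi_0$ is nonconstant. We can therefore use Lemma~\ref{L:sep} with $m=0$ and obtain \eqref{e:claim} for $\varphi$ at a step of type (T2). By the choice of $P_k$ at such a step, $\varphi_0(X)$ meets $\bigcup_nC_n$ and is contained in no $C_n$. So it crosses $C_n$ for all $n$ from some $n_0$ on.

For $n\ge n_0$, let $k(n)$ be a step with $Z_{k(n)}=\pi_{k(n)}^{-1}(C_n)$. This set is connected. By Lemma~\ref{L:D}(ii) and (i), there is $g_n$ with $D_{k(n),g_n}=g_n^{-1}Z_{k(n)}$. By (iii),
\[
\varphi_0=g_n\quad\text{on }g_n^{-1}C_n .
\]
Put $k=k(n_0)$. For $n>n_0$ consider the continuum $K=\pi_k^{-1}(g_n^{-1}C_n)$. Its image $\varphi_k(K)$ projects onto $C_n$, so it crosses $Z_k$. Hence $K$ contains a point $z$ of some $D_{k,h}$. Then $g_n\pi_kz=\varphi_0(\pi_kz)=h\pi_kz$, and $g_n=h$ by freeness. Only finitely many $h$ have $D_{k,h}\neq\emptyset$, so one element $g$ equals $g_n$ for infinitely many $n$. It follows that $\varphi_0=g$ on the dense set $g^{-1}\bigcup_nC_n$, hence on $X$. Finally, $\pi\varphi=\pi g$ gives $\varphi=g$ on the dense union of singleton fibers, and thus on $Y$.
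\end{proof}

\begin{corollary}\label{C:ab}
Every nontrivial countable torsion-free abelian group $G$ has a strongly Slovak action in which each element other than the unit is a minimal homeomorphism.
\end{corollary}

\begin{proof}
Embed $G$ in a rational vector space with a countable basis. Send the basis to vectors of $\R^2$ all of whose coordinates, together with $1$, are rationally independent. Then $G$ acts on $\T^2$ by translations, and each nonzero element is minimal. Apply Theorem~\ref{T:main} and (P1).
\end{proof}

\section{Entropy of strongly Slovak spaces and of functional envelopes}

In this section $G=\Z$. The phase space of a strongly Slovak $\Z$-action is a Slovak space; we call it a \emph{strongly Slovak space}. A Borel set is called \emph{null} if it has measure zero for all invariant probability measures.

\begin{proposition}\label{P:null}
Let $T$ be a minimal homeomorphism of finite entropy on a continuum $X$ having a thread of null sets. Then the extension in Theorem~\ref{T:main} can be chosen 1-1 over the complement of a null set. In particular, it has the same entropy as $T$.
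\end{proposition}

\begin{proof}
We show that a generic $\psi\in C(X,\R)$ has a null zero set. Let $\mathcal O_n$ consist of all $\psi$ with $\mu(\psi^{-1}(0))<1/n$ for every invariant $\mu$. This set is open. Indeed, if $\psi_i\to\psi$, $\mu_i\to\mu$ and $\mu_i(\psi_i^{-1}(0))\ge1/n$, then $\mu(\{|\psi|\le\delta\})\ge1/n$ for all $\delta>0$.

For density, fix $\psi$ and $\delta>0$. By (L) there is an open set $W$ with null boundary such that $\{\psi\le-\delta\}\subset W\subset\{\psi<\delta\}$. Let $b$ equal $\min\{\delta,d(\cdot,\partial W)\}$ outside $W$, and the negative of this on $W$. The map $\psi-\max\{-\delta,\min\{\delta,\psi\}\}+b$ is within $2\delta$ of $\psi$, and its zero set is $\partial W$.

A generic $\psi$ also has no zeros in a given countable set. Closed null sets are nowhere dense, by minimality. The sign conditions in (T2) are open, so we may always take $\psi^{-1}(0)$ null there. Countable sets are null, so by induction all the sets $\pi_k(Z_k)$ are null. By \eqref{e:R}, $\pi$ is a measure-theoretic isomorphism for every invariant measure on $Y$. The variational principle gives equality of entropies.
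\end{proof}

\begin{theorem}\label{T:Z}
Every minimal homeomorphism $T$ of a non-degenerate continuum $X$ is a factor of the generator $S$ of a strongly Slovak space with $\htop(S)=\htop(T)$. In particular, every number in $[0,\infty]$ is the entropy of such a generator.
\end{theorem}

\begin{proof}
As $T$ has only countably many continuous eigenvalues, its product with a suitable irrational rotation of $\T$ is minimal. This product has entropy $\htop(T)$, and the thread \eqref{e:thread} in $X\times\T$ consists of null sets. Apply Proposition~\ref{P:null} if the entropy is finite, and Theorem~\ref{T:main} otherwise. For the last assertion start from the systems of \cite[Theorem 5]{DST}.
\end{proof}

It is remarked in \cite{DST} that their construction fails over the circle. We show that every construction which is 1-1 almost everywhere fails there. So the thread cannot be omitted from Proposition~\ref{P:null}.

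\begin{proposition}\label{P:circle}
Let $S$ be a homeomorphism of $Y$, and let $\pi:Y\to\T$ be a factor map onto the rotation by an irrational $\alpha$. If $\pi$ is 1-1 over Lebesgue almost every point, then $Y$ has a homeomorphism which is not a power of $S$.
\end{proposition}

\begin{proof}
Let $R\subset\R$ be the lift of the set of points with singleton fibers. It is invariant under $\Lambda=\Z+\alpha\Z$, and it is the intersection of open sets $O_n$ of full measure. Call a product $I\times J$ of non-degenerate closed intervals a \emph{box} if its lower left and upper right corners $(x,y)$ satisfy $y-x\in\Lambda$.

Given $n$, these corners can be joined by a finite increasing chain in which segments of slope $1$ alternate with boxes contained in $O_n\times O_n$ and having sides shorter than $1/n$. The chain begins and ends with a segment. To see this, we may assume by symmetry that $\Delta=|J|-|I|>0$, the case $\Delta=0$ being trivial. Since $O_n$ has full measure and $\Delta<|J|$, there are finitely many disjoint intervals $[a_i,a_i+\delta_i]\subset O_n\cap\operatorname{int}J$, listed from left to right, with $a_i\in R$, $\delta_i\in\Lambda\cap(0,1/n)$ and $\sum\delta_i=\Delta$. Put $x_i=a_i-(\min J-\min I)-\sum_{j<i}\delta_j\in R$. For small $\eta>0$, the boxes $[x_i,x_i+\eta]\times[a_i,a_i+\delta_i+\eta]$ are as required.

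Start with the boxes $[0,a]\times[0,b]$ and $[a,1]\times[b,1]$, where $a\ne b$ lie in $\Lambda\cap(0,1)$. At step $n$ replace each box by such a chain. The limit is the graph of a circle homeomorphism $h$ which is not a rotation. There is a closed set $C$, with $C\cup h(C)\subset R$, outside which $h$ is locally a rotation by a multiple $m\alpha$.

Define $\varphi$ over such points as the corresponding $S^m$, and over $C$ as $\pi^{-1}h\pi$. Then $\varphi$ is a bijection with $\pi\varphi=h\pi$. It is clearly continuous over the complement of $C$. It is continuous over $C$ because the fibers over $h(C)$ are singletons. As $h$ is not a rotation, $\varphi$ is not a power of $S$.
\end{proof}

\begin{question}
Does an irrational circle rotation have an almost 1-1 Slovak extension whose singleton fibers lie over a set of measure zero?
\end{question}

We turn to functional envelopes. As in \cite{DST}, the entropy of a uniformly continuous map of a non-compact space is the supremum, over compact subsets $K$, of the growth rates of $(n,\epsilon)$-separated subsets of $K$.

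\begin{corollary}\label{C:KS}
For every $c\in[0,\infty]$ there is a minimal homeomorphism $S$ of a continuum $Y$ such that $(C(Y,Y),F_S)$ has entropy $c$.
\end{corollary}

\begin{proof}
Let $Y$ be strongly Slovak with $\htop(S)=c$. The powers of $S$ are exactly the surjections, so they form a closed subset of $C(Y,Y)$. This set is countable, complete and homogeneous, hence discrete (compare \cite{DST}). So each compact subset of $C(Y,Y)$ consists of constant maps and finitely many other maps. On the constant maps $F_S$ is an isometric copy of $S$, and a finite set does not affect the growth rate.
\end{proof}

\begin{example}\label{E:H}
There is a homeomorphism $T$ of a continuum $X$ for which $(H(X,X),F_T)$ has entropy $\log2$.

Let $Y$ be strongly Slovak with generator $S$, and fix $y_0\in Y$. Let $W$ be a non-degenerate Peano continuum with trivial homeomorphism group \cite{dGW}, and let $w$ be a non-cut point of $W$. For $n\in\Z$ let $W_n$ consist of two copies of $W$ glued at $w$. Attach $W_n$ to $Y$ by identifying $w$ with $S^ny_0$, with diameters tending to zero as $|n|\to\infty$. Call the resulting continuum $X$, and let $T$ extend $S$ by carrying $W_n$ onto $W_{n+1}$.

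The space $Y$ contains no arc, since a map of $Y$ onto an arc would be a forbidden self-map. So the $W_n$ are the non-degenerate arc components of $X$, and $Y$ is the closure of the complement of their union. Hence each homeomorphism of $X$ preserves $Y$ and has the form $\gamma T^j$, where $\gamma$ fixes $Y$ pointwise and exchanges the two halves of some of the $W_n$. These $\gamma$ form a compact open subgroup isomorphic to $\{0,1\}^{\Z}$, and a compact set meets only finitely many of its cosets. We have $F_T^n(\gamma T^j)=(T^n\gamma T^{-n})T^{n+j}$, and right composition with a homeomorphism is an isometry. So the entropy of $F_T$ is that of $\gamma\mapsto T\gamma T^{-1}$, which is the full shift on two symbols.
\end{example}

\section{Actions of arbitrary countable groups}\label{S:groups}

For a general group we need a substitute for the rotation used in Theorem~\ref{T:Z}. Fix a right-invariant metric $d$ on $G$ with finite balls, and write $B(E,r)=\{g:d(g,E)\le r\}$. For a compact metric alphabet $A$, let $G$ act on $A^G$ by $(g\omega)(h)=\omega(hg)$.

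\begin{definition}
A nonempty closed invariant set $\Omega\subset A^G$ is \emph{flexible} if for some $r\ge1$ the following hold.
\begin{enumerate}
\item[(F1)] A configuration which agrees on each ball of radius $r$ with some element of $\Omega$ belongs to $\Omega$.
\item[(F2)] For $\omega,\omega'\in\Omega$ and $E\subset G$, some element of $\Omega$ equals $\omega$ on $E$ and $\omega'$ outside $B(E,r)$.
\item[(F3)] If $\omega,\omega'\in\Omega$ agree on $B(E,r)$, they lie in a subcontinuum of $\Omega$ all of whose elements agree with them on $E$.
\end{enumerate}
\end{definition}

These conditions persist when $r$ is increased, and a product of two flexible systems is flexible. Taking $E=\emptyset$ in (F3), we see that flexible systems are continua.

By a \emph{move} we mean passing from one configuration to another along a continuum. Infinitely many consecutive moves in a closed set, which change each site only finitely often, again form a move in that set: take the closure of the union of the continua.

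\begin{lemma}\label{L:free}
For $\gamma\ne e$, the set $\Omega^\gamma$ of all $\omega:G\to S^2$ with $|\omega(g)-\omega(\gamma g)|\ge1/10$ for every $g$ is flexible, and $\gamma$ has no fixed point in it. Here $S^2$ is the unit sphere in $\R^3$.
\end{lemma}

\begin{proof}
The last assertion and (F1) are clear. Each site $g$ has at most two neighbors $\gamma^{\pm1}g$, and each neighbor forbids an open cap. The complement of two such caps is path connected, and three caps do not cover the sphere. Filling in sites one by one gives nonemptiness and (F2).

To move from $\omega$ to $\omega'$, treat the sites $g$ one by one. If the current value at a neighbor $h$ of $g$ is at distance less than $1/10$ from $\omega'(g)$, slide it through allowed values out of that cap. Such a value differs from $\omega'(h)$. Then slide the value at $g$ to $\omega'(g)$. A site which already agrees with $\omega'$ is never changed, so (F3) holds.
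\end{proof}

\begin{lemma}\label{L:mark}
Let $\Omega$ be flexible, $\omega^*\in\Omega$ and $\rho\ge0$. Call $g$ a \emph{mark} of $\omega$ if $g\omega=\omega^*$ on $B(e,\rho)$. For large $M$, the set $\Omega'$ of all $\omega\in\Omega$ having a mark in every ball of radius $M$ is flexible.
\end{lemma}

\begin{proof}
Call $g$ a \emph{strong mark} if $g\omega=\omega^*$ on $B(e,\rho+r)$, and put $b=2\rho+4r$. By (F2) and (F3), we can move any $\omega\in\Omega$, within $\Omega$, to a configuration with a strong mark at $g$, changing only sites in $B(g,\rho+3r)$. We call this \emph{planting at $g$}. It preserves all marks and strong marks at distance greater than $b$ from $g$.

Take $M\ge2b$ so large that $B(e,M-b)$ contains two points at distance greater than $4b$. The set $\Omega'$ is closed and invariant, and it satisfies (F1) with radius $2M$.

\emph{Nonemptiness and (F2).} Given an element of $\Omega$, go through the balls of radius $M$ one by one, and plant at the center whenever the ball has no mark. No mark is ever destroyed, and the limit lies in $\Omega'$. So $\Omega'\ne\emptyset$.

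For $\omega,\omega'\in\Omega'$, apply this procedure to an element of $\Omega$ which equals $\omega$ on $B(E,3M)$ and $\omega'$ outside $B(E,3M+r)$. A ball without a mark has its center $c$ in the range $2M-\rho<d(c,E)\le4M+r+\rho$. So all changes occur in $B(E,6M)\setminus E$. This proves (F2) with radius $6M$.

\emph{Safe planting.} We claim that $\omega\in\Omega'$ can be moved, within $\Omega'$, to a configuration with a strong mark at a given $g$. The move changes only $B(g,3M)$ and preserves all marks and strong marks at distance greater than $b$ from $g$.

Call a ball $B(c,M)$ \emph{endangered} if all its marks lie in $B(g,b)$. There are finitely many such balls. Given one, choose $h\in B(c,M-b)$ with $d(h,g)>2b$. Every current mark, inside or outside the ball, is at distance greater than $b$ from $h$. So planting at $h$ destroys no mark or strong mark, and afterwards the ball is not endangered. Note that $d(h,g)\le2M$. When no endangered ball remains, plant at $g$. This proves the claim.

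\emph{Property (F3).} Let $\omega,\omega'\in\Omega'$ agree on $B(E,20M)$. Take a maximal subset of $G$ with mutual distances greater than $b$, and let $\Lambda$ consist of its points at distance greater than $4M$ from $E$.

First plant safely in $\omega$, one by one, at the points of $\Lambda\cap B(E,12M)$. All changes occur in $B(E,15M)\setminus E$. The same changes can be made in $\omega'$ without leaving $\Omega'$, by (F1), because a ball of radius $2M$ meeting $B(E,15M)$ lies in $B(E,19M)$. Next plant safely at the remaining points of $\Lambda$, separately in the two configurations. This does not affect $B(E,9M)$.

The resulting configurations $\omega_1,\omega_1'\in\Omega'$ agree on $B(E,9M)\cup B(\Lambda,\rho+r)$. By (F3) for $\Omega$, they are joined by a move in $\Omega$ which does not change $B(E,8M)\cup B(\Lambda,\rho)$. This move stays in $\Omega'$. Indeed, if $d(c,E)>5M$, then $B(c,M)$ contains a point of $\Lambda$, which remains a mark. Otherwise $B(c,M+\rho)\subset B(E,8M)$, and the marks of $\omega_1$ in $B(c,M)$ remain. None of our moves changed $E$, so (F3) holds with radius $20M$.
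\end{proof}

\begin{proposition}\label{P:conn}
For every minimal $G$-system $X$ there is a free action of $G$ on a continuum $\Omega$ such that $X\times\Omega$ is minimal.
\end{proposition}

\begin{proof}
We begin with a consequence of (B), the separated covering property of \cite{GTWZ}. For every nonempty open $U\subset X$ and every $t>0$ there is a finite set $F\subset G$, with mutual distances greater than $t$, such that $F^{-1}U=X$. Indeed, let $\xi\in\{0,1\}^G$ have a dense orbit. Let $V$ be the cylinder with $1$ at $e$ and $0$ on the rest of $B(e,t)$. The elements $h$ with $h\xi\in V$ have mutual distances greater than $t$. By (B), the orbit of every pair $(x,\xi)$ meets $U\times V$, and compactness gives $F$. Every right translate of $F$ has the same two properties.

Enumerate $G\setminus\{e\}$ as $\gamma_1,\gamma_2,\dots$, and let $\Omega_0$ be a point. Given a flexible $\Omega_{n-1}\subset((S^2)^{n-1})^G$, put $\Theta=\Omega_{n-1}\times\Omega^{\gamma_n}$. It is flexible, with some constant $r$. Choose a finite cover of $X$ by nonempty open sets of diameter less than $1/n$. Choose a finite subset of $\Theta$ which is $1/n$-dense for the supremum distance on $B(e,n)$. List all pairs $(U_i,\omega_i)$ formed from these two families.

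For each $i$ take a set $F_i$ as above, with $U=U_i$ and $t=2n+r$. Translate these sets so that they are also at distance greater than $t$ from one another. By (F2) there is $\omega^*\in\Theta$ with $h\omega^*=\omega_i$ on $B(e,n)$ for all $i$ and all $h\in F_i$. Take $\rho$ with $B(e,\rho)\supset B(\bigcup_iF_i,n)$, and let $\Omega_n\subset\Theta$ be given by Lemma~\ref{L:mark}. Let $x\in X$ and $\omega\in\Omega_n$, and let $g$ be a mark of $\omega$. For each $i$ there is $h\in F_i$ with $hgx\in U_i$, and then $hg\omega=\omega_i$ on $B(e,n)$.

Let $\Omega\subset((S^2)^{\mathbb N})^G$ consist of the configurations whose first $n$ layers lie in $\Omega_n$ for every $n$. It is a decreasing intersection of continua, so it is a continuum. The action on it is free by Lemma~\ref{L:free}. The preceding paragraph shows that every orbit in $X\times\Omega$ is dense.
\end{proof}

\begin{theorem}\label{T:G}
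Let $G$ be any countably infinite group. A minimal $G$-system is a factor of a strongly Slovak action if and only if its phase space is connected. In particular, there is a continuum whose nonconstant continuous self-maps form a group isomorphic to $G$, acting freely and minimally.
\end{theorem}

\begin{proof}
Necessity is clear. Let $X$ be a minimal action on a continuum. If $X$ is a point, replace it by the non-degenerate continuum given by Proposition~\ref{P:conn}. Now take $\Omega$ for $X$ from the same proposition. The product $X\times\Omega$ is free and minimal, and it has the thread \eqref{e:thread}. Theorem~\ref{T:main} applies.
\end{proof}

Theorem~\ref{T:G} does not assert that a single element of $G$ is minimal, so it does not settle the question from \cite{BCF} for all countable groups. Our construction also gives no bound on the dimension, whereas the examples of \cite{DST} are one-dimensional.

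\begin{question}
Is there a one-dimensional strongly Slovak space?
\end{question}

\end{document}
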